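# Optimal Adaptive Regret in the Dynamic Dueling Bandit Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential choice among $K$ arms from pairwise comparisons whose winning probabilities change over $T$ rounds. Each round has a Condorcet winner, and the horizon splits into $S$ periods with a fixed winner. The minimax dynamic regret is $\sqrt{KST}$ up to logarithmic factors, but existing procedures attain it only if they know $S$ or if the preferences are transitive. We give a procedure that attains this rate with neither requirement, removing a factor $\sqrt K$ from the best known adaptive bound. The procedure smooths the comparisons over time at all dyadic bandwidths and runs an elimination tournament on the smoothed data, in which winners inherit the sampling weight of losers. The guarantee is model-agnostic: the winning probabilities may change in every round, and the other arms may form cycles.

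## 1 Introduction and Prior Work

### 1.1 Pairwise Comparison Data and Dueling Bandits

Users of search engines and recommender systems can often say which of two options they prefer more reliably than they can score either one. When the system chooses the pairs to display, it must learn which option is best while showing poor options as rarely as possible. The dueling bandit problem of Yue et al. (2012) formalizes this task. In each round a learner picks two of $K$ arms and observes which one wins.

Early analyses assumed that the arms are totally ordered, as in the Bradley-Terry model. Later work requires only a *Condorcet winner*, an arm that beats every other arm with probability at least $1/2$ (Zoghi et al., 2014; Komiyama et al., 2015). For fixed preferences, the worst-case regret over $T$ rounds is $\sqrt{KT}$ up to logarithmic factors. It can be attained by letting two bandit algorithms play against each other, a method called sparring (Ailon et al., 2014; Dudík et al., 2015; Saha and Gaillard, 2022).

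### 1.2 The time-varying (dynamic) dueling bandit problem

In practice preferences drift, and the learner should compete with the current winner. Let $S$ be the number of periods with a fixed winner. Saha and Gupta (2022) obtained regret $\tilde O(\sqrt{KST})$ with a procedure tuned to $S$, and proved a matching lower bound. Without this tuning, the approach gives $\tilde O(S\sqrt{KT})$.

Buening and Saha (2023) gave the first procedure that adapts to an unknown $S$. Its regret is $\tilde O(K\sqrt{ST})$. Suk and Agarwal (2023) reached the optimal dependence on $K$, even for a smaller count of "significant" switches, under strong stochastic transitivity and the stochastic triangle inequality. Suk and Agarwal (2024) obtained Condorcet bounds of order $T^{2/3}$ through weighted Borda scores. To our knowledge, it has remained open whether $\sqrt{KST}$ is attainable adaptively under the Condorcet assumption alone.

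For ordinary stochastic bandits, adaptation is well understood (Auer et al., 2019; Suk and Kpotufe, 2022; Abbasi-Yadkori et al., 2023). Zhang (2026) treats the adversarial version with a loss table fixed in advance. These results do not transfer through sparring, because each player's losses then depend on an opponent who reacts to it. Against general reactive opponents, optimal adaptation to $S$ is impossible (Marinov and Zimmert, 2021).

In related work, Bong et al. (2020) estimate time-varying Bradley-Terry scores from a given schedule of games. They kernel-smooth the comparisons over time and then apply a static method to the smoothed table, without assuming that the static model is correct. We also average comparisons over time, but in the sequential problem, where the learner must also decide which comparisons to collect.

## 2 Time-varying Dueling Bandit Model

### 2.1 Model Setup

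There are $K\ge2$ arms and $T$ rounds. In round $t$, arm $i$ beats arm $j$ with probability $P_t(i,j)=1-P_t(j,i)$. We write $\Delta_t(i,j)=P_t(i,j)-\frac12$. The learner picks two arms $i_t,j_t$, possibly equal, and observes $o_t\sim\text{Bernoulli}(P_t(i_t,j_t))$.

A Condorcet winner of round $t$ is an arm $a_t$ such that

$$r_t(j):=\Delta_t(a_t,j)\ge0\quad\text{for all }j\in[K].$$

The dynamic regret and the number of periods are

$$\mathrm{Reg}=\frac12\sum_{t=1}^T\big(r_t(i_t)+r_t(j_t)\big),\qquad S=1+\#\{t<T:a_{t+1}\ne a_t\}.$$

We take $T\ge4$ to be a power of two and set

$$L=1+\log_2T,\qquad \Lambda=2L\sqrt{2\ln T}.$$

A *window* is a dyadic interval $\{(k-1)m+1,\dots,km\}\subseteq[T]$, where $m$ is one of the $L$ lengths $1,2,4,\dots,T$. Smoothing the preferences with the box kernel on a window $J$ gives

$$\bar\Delta_J(i,j)=\frac1{|J|}\sum_{t\in J}\Delta_t(i,j).$$

### 2.2 Procedure

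The procedure runs in *stages* indexed by $\kappa=1,2,4,\dots$. Each stage discards all earlier information and restarts the clock at $1$. Windows refer to the clock of the current stage.

A stage maintains *pools* of tokens. A new pool contains one token for each arm. If arm $j$ holds $w^c(j)$ tokens in pool $c$, its *share* is $p^c(j)=w^c(j)/\sum_bw^c(b)$. All shares in an empty pool are zero. There are two kinds of pools:

- One *permanent* pool. Whenever it becomes empty, it is refilled with one token per arm at the start of the next round.
- *Temporary* pools. At the start of each window $I$ with $|I|\le T/\kappa$, a pool is opened independently with probability
$$\rho_{|I|}=\sqrt{\kappa|I|/T}.$$
It is discarded once the last round of $I$ has been processed.

The pools occupy $L+1$ *slots*, one for the permanent pool and one for each window length. A slot may be vacant. Play consists of three steps.

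1. *Data collection.* At the start of each window $J$, after any refills and openings, draw its *probe*. To do so, choose two slots independently and uniformly. From each, draw an arm according to its share, and call the results $i_J$ and $j_J$.

   The probe is *closed* immediately if a chosen slot holds no tokens or if $i_J=j_J$. It is closed later if either arm is defeated in step 3 or either pool is discarded.

   In round $t$, draw a length $m_t$ uniformly, and let $J$ be the window of that length containing $t$. If its probe is open, play $(i_J,j_J)$. Otherwise play two arms drawn from the permanent pool and ignore the outcome.

2. *Smoothing.* When a window $J$ ends, compute
$$\tilde X_J=\frac{L}{|J|}\sum_{t\in J:\;m_t=|J|}\Big(o_t-\frac12\Big).\tag{1}$$
This estimates $\bar\Delta_J(i_J,j_J)$, and it is used only if the probe is still open.

3. *Elimination.* The windows ending in the current round take *turns*, shortest first. If the probe of $J$ is open at its turn and
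$$\tilde X_J>\frac{\Lambda}{2\sqrt{|J|}},$$
we say that $i_J$ *defeats* $j_J$, and we toss a fair coin. On heads, all tokens of $j_J$ in every pool pass to $i_J$. On tails, they are destroyed.

The stage ends after the round in which the permanent pool is emptied for the $\kappa$-th time.

Smoothing is useful here because an average of matrices with a common Condorcet winner has that same winner. Thus step 3 can treat each window as a static problem, with no smoothness assumption on $P_t$.

The two outcomes of the coin serve different purposes. Transfers increase the rate at which a successful arm is sampled, which lets us avoid examining all $K^2$ pairs. Destruction limits the total amount of weight that can change hands before a pool is empty.

Randomly scheduled fresh starts at all scales come from the non-stationary bandit literature (Auer et al., 2019; Chen et al., 2019; Wei and Luo, 2021). Waiting until every arm has failed before declaring a switch follows Suk and Kpotufe (2022) and Buening and Saha (2023). The transfers resemble the compulsive gambler process of Aldous et al. (2015). The new ingredients are the transfer-or-destroy rule shared across pools and its analysis.

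## 3 Our Contributions

1. We give a condition on the smoothed comparisons under which the stage index never exceeds $8LS$, and we show that it holds with high probability. See Sections 4 and 5.2.
2. We prove that the procedure has expected regret $\tilde O(\sqrt{KST})$ simultaneously for all $S$, assuming only that Condorcet winners exist. This is optimal up to logarithmic factors. See Section 5.3.
3. We apply the result to heterogeneous populations of Bradley-Terry users, whose aggregate preferences need not be transitive. See Section 6.

## 4 Existence of a surviving arm

Bong et al. (2020) show that their estimator exists when the smoothed table satisfies the connectivity condition of Ford (1957), which requires in particular that every team has a loss. Our test for change resembles this requirement. The permanent pool can become empty only after every arm has been defeated, and a fixed winner should never be defeated. The following condition makes this reasoning valid.

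**Condition 1.** In every stage, and for every window $J$ whose probe is open at its turn:

1. no defeat is declared if $\bar\Delta_J(i_J,j_J)\le0$;
2. a defeat is declared if $\bar\Delta_J(i_J,j_J)\ge\Lambda/\sqrt{|J|}$.

**Theorem 1.** *Under Condition 1, the permanent pool is emptied at most $4LS$ times in any stage. Consequently every stage has $\kappa\le8LS$.*

Hence the exploration probabilities $\rho_{|I|}$ increase only in response to changes of the winner. Changes among the other arms, however large or frequent, do not affect this bound.

## 5 Statistical Properties of the Procedure

### 5.1 Preliminaries

We make two assumptions, both standard in the work discussed in Section 1.2.

**Assumption 1.** The matrices $P_1,\dots,P_T$ are fixed before play begins. The duels use independent randomness.

**Assumption 2.** Every $P_t$ has a Condorcet winner.

Ties are allowed. If some rounds have several winners, our results hold for every fixed choice of $a_1,\dots,a_T$, with the corresponding $\mathrm{Reg}$ and $S$.

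### 5.2 Accuracy of the smoothed comparisons

**Theorem 2.** *Under Assumption 1, Condition 1 holds with probability at least $1-4L/T^3$.*

### 5.3 Oracle Properties

Our main result compares the procedure with an oracle that always plays the current winner.

**Theorem 3.** *Under Assumptions 1 and 2, the procedure of Section 2.2, whose only inputs are $K$ and $T$, satisfies*

$$\mathbb E[\mathrm{Reg}]\le C\sqrt{KST}\,(\log T)^5\log K,$$

*where $C$ is a universal constant.*

The next statement is essentially the lower bound of Saha and Gupta (2022). We include a short proof for completeness.

**Proposition 4.** *Let $KS\le T$. For every procedure, even one that knows $S$, there is a sequence of Bradley-Terry matrices with at most $S$ periods on which $\mathbb E[\mathrm{Reg}]\ge\sqrt{KST}/40$.*

**Remark 1.** Ignoring logarithms, the two earlier adaptive bounds of order $\sqrt T$ give $\min\{\sqrt K,\sqrt S\}\cdot\sqrt{KST}$. Theorem 3 removes the first factor entirely. For example, when $S=K$ the regret falls from $K^{3/2}\sqrt T$ to $K\sqrt T$.

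**Remark 2.** The main difficulty is that the temporary pools change the process they are meant to monitor. Opening a pool may cause poor arms to be defeated, so the regret on monitored windows is not a fair sample of the total regret. We bound this discrepancy by the share of tokens that changes hands, and that share is small in total because half of the defeats destroy tokens. See Lemmas 2 and 5.

All proofs are in Section 8.1.

## 6 Application - Heterogeneous Populations

Suppose that each comparison is made by a random user who follows a Bradley-Terry model. If the users' score vectors have distribution $\nu_t$ in round $t$, then

$$P_t(i,j)=\int\frac{s_i}{s_i+s_j}\,d\nu_t(s).$$

Such a mixture need not be transitive. Consider three equally large groups with scores $(4,2,1,5)$, $(1,4,2,5)$ and $(2,1,4,5)$. Arm 4 is the Condorcet winner, but

$$P(1,2)=P(2,3)=P(3,1)=\frac{23}{45}>\frac12.$$

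Guarantees that require transitivity therefore do not apply.

Theorem 3 applies whenever the population has a majority winner in each round, for instance when all users share a favorite arm. The distribution $\nu_t$ may otherwise change arbitrarily, and the regret bound depends only on how often the winner changes.

## 7 Conclusion

We have shown that not knowing the number of Condorcet winner switches costs only logarithmic factors in dynamic dueling bandits. The procedure combines temporal smoothing with a static elimination rule and needs no transitivity.

The analysis is theoretical, and we have not optimized its constants or logarithmic factors. It uses that the preferences are fixed in advance. It does not address adaptation to a total variation budget, or rounds without a Condorcet winner.

## 8 Appendices

### 8.1 Proofs of Theorems

We analyze each stage on its own clock. Repeating the last matrix and the last winner if necessary, we may suppose that this clock has $T$ rounds and at most $S$ periods. We generate the outcome of round $t$ as $\mathbf 1\{u_t\le P_t(i_t,j_t)\}$, with independent uniform variables $u_t$.

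Two windows are either nested or disjoint. Every interval of rounds is a disjoint union of windows, with at most two of each length. Call a window *stable* if $a_t$ is constant on it. It follows that $[T]$ can be partitioned into at most $2LS$ stable windows.

#### 8.1.1 Proof of Theorem 1

Let $D$ be a stable window with winner $a$. Every window $J$ whose turn falls between the start of $D$ and the turn of $D$, inclusive, is contained in $D$. For such a window, $\bar\Delta_J(i,a)\le0$ for all $i$. Condition 1 therefore gives the following fact.

**(F1)** The winner of a stable window $D$ is not defeated from the start of $D$ through the turn of $D$.

Suppose that the permanent pool is emptied before the last round of $D$. The refill gives $a$ a token, which it keeps through the turn of $D$. The pool can then be emptied again only at the end of the last round of $D$.

So each stable window accounts for at most two emptyings, and a stage has at most $4LS$ of them. A stage with $\kappa>4LS$ cannot be completed, which gives $\kappa\le8LS$. ∎

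#### 8.1.2 Proof of Theorem 2

A completed stage lasts at least $\kappa$ rounds. Hence every stage that begins has $\kappa\le T$, and there are at most $L$ stages.

Fix a stage and a window $J$, and condition on the history through the drawing of its probe. The variables

$$Y_t=\mathbf 1\{m_t=|J|\}\Big(\mathbf 1\{u_t\le P_t(i_J,j_J)\}-\tfrac12\Big),\qquad t\in J,$$

are independent, lie in $[-\frac12,\frac12]$, and have means $\Delta_t(i_J,j_J)/L$. Hoeffding's inequality gives

$$\mathbb P\Big(\Big|\sum_{t\in J}(Y_t-\mathbb EY_t)\Big|\ge\sqrt{2|J|\ln T}\Big)\le2T^{-4}.$$

If the probe is open at its turn, then $\tilde X_J=\frac L{|J|}\sum_{t\in J}Y_t$. Outside the event above, we then have

$$|\tilde X_J-\bar\Delta_J(i_J,j_J)|<\frac{\Lambda}{2\sqrt{|J|}},$$

which implies both parts of Condition 1 for $J$. A union bound over fewer than $2T$ windows in each of at most $L$ stages completes the proof. ∎

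#### 8.1.3 Proof of Theorem 3

**Two reductions.** First, we analyze a corrected run in which any decision violating Condition 1 is overruled. It agrees with the actual run whenever Condition 1 holds. By Theorem 2, the expected regrets differ by at most $2L/T^2\le1$. In the corrected run, (F1) and Theorem 1 always hold.

Second, fix a stage with $\kappa\le\min\{T,8LS\}$ and condition on its starting time. For the analysis, we continue it until round $T$ of its clock. After the $\kappa$-th emptying, the permanent pool is left empty, while the temporary pools and probes continue as before. Since $r_t\ge0$, including these extra rounds can only enlarge the sums bounded below.

**Notation.** Write $p^c_t$ for the shares in pool $c$ during round $t$, and $p^c_J$ for the shares in the first round of $J$. A pool is *present* on a window $D$ if it is permanent or was opened on a window containing $D$. It may be empty. Let

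$$H(k)=\sum_{l=1}^k\frac1l,\qquad H=H(K),\qquad K'=4K(L+1)^2H.$$

We use two further facts.

**(F2)** As long as arm $b$ is not defeated, its token count and its share in any pool do not decrease. A defeat of $b$ causes shares in pool $c$ to rise by at most $p^c(b)$ in total, including any resulting refill.

Indeed, a defeat does not increase the total number of tokens and takes tokens only from the defeated arm. A defeat that leads to a refill has $p^c(b)=1$.

**(F3)** The evolution of the pools before the turn of $J$, including the list of defeats, is independent of the random bits used to draw the probe of $J$ and to toss its coin.

Indeed, the probe of $J$ affects only rounds $t\in J$ with $m_t=|J|$. The outcomes of those rounds enter only $\tilde X_J$, which is first used at the turn of $J$.

Now let $D$ be a stable window with winner $a$, and let $c$ be present on $D$. Call a window $J\subseteq D$ *decisive* for $b$ if $\bar\Delta_J(a,b)\ge\Lambda/\sqrt{|J|}$. This property is deterministic. Define the *exposure*

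$$Z^c_J=\sum_bp^c_J(b)\,\mathbf 1\{J\text{ is decisive for }b\}\,\mathbf 1\{b\text{ is not defeated from the start of }J\text{ until just before its turn}\}.$$

Then $0\le Z_J^c\le1$. Put

$$Z^c_m(D)=\sum_{J\subseteq D,\ |J|=m}Z^c_J.$$

The *turnover* $V^c(D)$ is the sum, over all defeats declared by windows $J\subseteq D$, of the defeated arm's share in $c$ just before its defeat.

We write $\mathbb E_D$ for expectation given the history before $D$ and the presence of $c$. For a slot $s$, let $R_s=\sum_t\langle p_t^s,r_t\rangle$, where $p^s_t$ is the share vector of the pool in that slot, or zero if the slot is vacant.

The proof rests on five lemmas, proved in Sections 8.1.4 to 8.1.8. The first reduces the regret of the duels to the regret of the pools.

**Lemma 1.** *The expected regret of the stage is at most $2\max_s\mathbb ER_s$.*

The second bounds the turnover.

**Lemma 2.** *Given the past at any time, the expected sum of the shares of defeated arms in a pool, until it is next emptied or discarded, is at most $2H$. In particular, $\mathbb E_DV^c(D)\le4H$ for stable $D$.*

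The third bounds the regret of a pool by its exposure.

**Lemma 3.** *If $D$ is stable and $c$ is present on $D$, then*

$$\sum_{t\in D}\langle p^c_t,r_t\rangle\le2\Lambda\sum_m\sqrt m\,Z^c_m(D)+8\Lambda\sqrt{|D|}\,\big(1+V^c(D)\big).$$

Call $J\subseteq D$ *covered* if, at the start of $J$, the winner $a$ holds a token in some pool present on $J$. On covered windows, exposure makes the winner's holdings grow.

**Lemma 4.** *If $D$ is stable and $c$ is present on $D$, then for every length $m$,*

$$\mathbb E_D\sum_{J\subseteq D,\ |J|=m}Z_J^c\,\mathbf 1\{J\text{ is covered}\}\le K'.$$

*The bound also holds after conditioning on any of the decisions to open pools.*

The last lemma extends this control to all windows.

**Lemma 5.** *Let $D$ be stable with $|D|\le T/\kappa$. Let $c$ be permanent, or opened on a window strictly containing $D$. For every length $m$ and every $h\in\{1,2,4,\dots\}$,*

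$$\sqrt m\;\mathbb E_DZ^c_m(D)\le\sqrt{K'|D|}+\sqrt{\frac T\kappa}\left(\frac{K'}{\sqrt h}+2\sqrt h\;\mathbb E_DV^c(D)\right).$$

**Combining the lemmas.** Take a partition of $[T]$ into at most $2LS$ stable windows, and cut those longer than $T/\kappa$ into windows of length $T/\kappa$. This gives a deterministic partition $\mathcal D$ into $n$ stable windows, with

$$\kappa\le n\le2LS+\kappa\le10LS,\qquad\sum_{D\in\mathcal D}\sqrt{|D|}\le\sqrt{nT}.$$

By Lemmas 2 and 3, for any stable $D$ on which $c$ is present,

$$\mathbb E_D\sum_{t\in D}\langle p^c_t,r_t\rangle\le2\Lambda\sum_m\sqrt m\;\mathbb E_DZ^c_m(D)+40\Lambda H\sqrt{|D|}.\tag{2}$$

Fix a slot $s$. It is either the permanent slot or the slot of a length $M\le T/\kappa$, since the other slots are always vacant. Its pools are of two types.

*Temporary pools whose window $I$ lies inside a member of $\mathcal D$.* Here $I$ is stable. By (F1), the pool itself covers every $J\subseteq I$. Lemma 4 and the bound $Z_J^c\le1$ give

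$$\sqrt m\;\mathbb E_IZ^c_m(I)\le\sqrt m\,\min\{K',M/m\}\le\sqrt{K'M}.$$

The expected number of these pools is at most $\rho_MT/M=\sqrt{\kappa T/M}$. By (2), their contribution to $\mathbb ER_s$ is at most

$$\big(2L\sqrt{K'}+40H\big)\Lambda\sqrt{\kappa T}.\tag{3}$$

*All other pools.* Each of these is permanent or has a window that is a union of at least two members of $\mathcal D$. Put $\rho=1$ for the permanent slot and $\rho=\rho_M$ otherwise, and let

$$N=\min\{\rho n,\ \kappa/\rho\}.$$

For each $D\in\mathcal D$, the probability that such a pool is present in slot $s$ on $D$ is at most $\rho$.

In a temporary slot, the expected number of such pools is at most $\rho n$, and it is also at most $\rho T/M=\kappa/\rho$. The permanent pool is filled at most $\kappa=N$ times. In either case, Lemma 2 bounds the expected total turnover of these pools by $2HN$.

Apply (2) and Lemma 5 on each $D\in\mathcal D$, and sum. For any power of two $h\ge1$, the contribution to $\mathbb ER_s$ is at most

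$$\big(2L\sqrt{K'}+40H\big)\Lambda\sqrt{nT}+2\Lambda L\sqrt{\frac T\kappa}\left(\frac{K'\rho n}{\sqrt h}+4\sqrt h\,HN\right).\tag{4}$$

Let $x=K'\rho n/(HN)$. Since $N\le\rho n$, we have $x\ge1$, so we may choose $h\in[x,2x)$. The last bracket in (4) is then at most

$$7\sqrt{K'H\rho nN}\le7\sqrt{K'Hn\kappa}.$$

Adding (3) and (4), and using $\kappa\le n$ and $1\le H\le K'$, we obtain

$$\mathbb ER_s\le C_1\Lambda L\sqrt{K'HnT}\le C_2L^4H\sqrt{KST}$$

for universal constants $C_1,C_2$. Lemma 1 turns this into a bound on the regret of the stage. Summing over at most $L$ stages, with $H\le1+\ln K$, proves the theorem. ∎

#### 8.1.4 Proof of Lemma 1

Fix a round $t$ and let $J$ be the window selected by $m_t$. Condition on $m_t$ and on the evolution of the pools up to round $t$. By (F3), the probability that the probe took arm $b$ from slot $s$ as its first arm is at most $p^s_J(b)/(L+1)$.

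If the probe is still open, the same pool occupies that slot and $b$ has not been defeated since $J$ began. By (F2), $p^s_J(b)\le p^s_t(b)$. Hence

$$\mathbb E\big[r_t(i_J)\,\mathbf 1\{\text{the probe is open}\}\big]\le\frac1{L+1}\sum_s\mathbb E\langle p^s_t,r_t\rangle.$$

The same bound holds for $j_J$. If the probe is closed, both arms are drawn from the permanent pool. Summing over $t$, the expected regret is at most the average of $\mathbb ER_s$ over the slots plus its value at the permanent slot. ∎

#### 8.1.5 Proof of Lemma 2

Suppose that the pool contains $W\ge1$ tokens and that an arm holding $w$ of them is defeated. With probability $1/2$, the total drops to $W-w$, and then $H(W)$ drops by at least $w/W$. Otherwise the total is unchanged.

The conditional expected decrease of $H(W)$ is therefore at least half the defeated arm's share. Until the pool is emptied or discarded, $H(W)$ is nonincreasing and lies in $[0,H]$. Summing over defeats gives the bound $2H$.

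By (F1), the permanent pool is refilled at most once after the first round of a stable window has begun and before that window's turn. This gives the bound $4H$. ∎

#### 8.1.6 Proof of Lemma 3

Fix an arm $b$, and write $r_G=\sum_{t\in G}r_t(b)$ for $G\subseteq D$. A window $G$ that is not decisive has $r_G<\Lambda\sqrt{|G|}$. We claim that a decisive window $G$ satisfies

$$r_G\le\sqrt2\,\Lambda\sum_{J\subseteq G\text{ decisive}}\sqrt{|J|}.$$

Windows of length one are never decisive, since $\Lambda>1/2$. For longer $G$, split it into halves. The halves that are not decisive contribute at most $2\Lambda\sqrt{|G|/2}$ together, which is the term $J=G$. Decisive halves are handled by induction. This proves the claim.

Now let $E\subseteq D$ be any nonempty interval, and let $E^-$ be $E$ without its last round. Partition $E^-$ into windows, at most two of each length. The square roots of their lengths sum to at most $7\sqrt{|D|}$. The last round contributes at most $1/2$. Therefore

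$$r_E\le8\Lambda\sqrt{|D|}+\sqrt2\,\Lambda\sum_{J\subseteq E^-\text{ decisive}}\sqrt{|J|}.\tag{5}$$

Cut $D$ into *runs* by making a cut after each round in which $b$ is defeated. On a run $U$, the share $p^c_t(b)$ is nondecreasing by (F2). Let $p_U$ be its value in the last round of $U$. For $0\le y<p_U$, the set

$$E_y=\{t\in U:p^c_t(b)>y\}$$

is a final subinterval of $U$, and

$$\sum_{t\in U}p^c_t(b)\,r_t(b)=\int_0^{p_U}r_{E_y}\,dy.$$

If $J\subseteq E_y^-$, then $y<p^c_J(b)$ and $b$ is not defeated in any round of $J$. Integrate (5) over $y$, then sum over all runs and arms. This gives

$$\sum_{t\in D}\langle p^c_t,r_t\rangle\le\sqrt2\,\Lambda\sum_{J\subseteq D}\sqrt{|J|}\,Z^c_J+8\Lambda\sqrt{|D|}\sum_b\sum_Up_U.$$

The runs ending in the last round of $D$ contribute at most $1$ to the double sum. Every other run ends with a defeat declared by a window inside $D$. By (F2), the arm's share just before that defeat is at least $p_U$. These runs therefore contribute at most $V^c(D)$. ∎

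#### 8.1.7 Proof of Lemma 4

Let $J_1,\dots,J_q$ be the windows of length $m$ in $D$, in order. Let $x_k$ be the number of tokens that $a$ holds in $c$ at the start of $J_k$, and let $x_{q+1}$ be this number just after the turn of $J_q$. By (F1) and (F2),

$$0\le x_1\le\dots\le x_{q+1}\le K.$$

Fix $J=J_k$ and condition on the evolution of the pools before its turn. This determines $x_k$, $Z_J^c$, and whether $J$ is covered.

Suppose that $J$ is covered. Every pool contains at most $K$ tokens. So there is a pool $c'$ present on $J$ with

$$p^{c'}_J(a)\ge\frac{\max\{1,x_k\}}K\ge\frac{x_k+1}{2K}.$$

We may take $c'=c$ if $x_k\ge1$, and the covering pool otherwise.

Consider the event that the probe draws $a$ from $c'$ as its first arm, and draws from $c$ a second arm $b$ that contributes to $Z^c_J$. By (F3), its conditional probability is

$$\frac{p^{c'}_J(a)\,Z^c_J}{(L+1)^2}.$$

On this event, neither arm has been defeated and neither pool has been discarded, so the probe is open at its turn. Since $J$ is decisive for $b$, Condition 1 ensures that $a$ defeats $b$. Arm $b$ still holds at least one token in $c$, and with probability $1/2$ its tokens pass to $a$. In that case

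$$H(x_{k+1})-H(x_k)\ge\frac1{x_k+1}.$$

The increment is nonnegative in all cases, so

$$\mathbb E_D\big[H(x_{k+1})-H(x_k)\big]\ge\frac{\mathbb E_D\big[Z^c_{J_k}\mathbf 1\{J_k\text{ is covered}\}\big]}{4K(L+1)^2}.$$

Summing over $k$, the left side is at most $H$. This proves the bound.

The decisions to open pools are independent of the random bits of every probe and its coin. The same argument therefore applies after conditioning on them. ∎

#### 8.1.8 Proof of Lemma 5

We may assume $m\le|D|$. Put $M=\min\{hm,|D|\}$ and $\rho=\rho_M$, and partition $D$ into windows $I$ of length $M$. Let $\xi_I$ indicate that a pool is opened on $I$. Define the exposure with shares frozen at the start of $I$:

$$Q_I=\sum_{J\subseteq I,\ |J|=m}\ \sum_bp^c_I(b)\,\mathbf 1\{J\text{ is decisive for }b\}.$$

The matrices are fixed in advance, and $c$ is not the pool opened on $I$. Hence $Q_I$ is independent of $\xi_I$.

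We first compare actual and frozen exposure:

$$\big|Z^c_m(I)-Q_I\big|\le\frac Mm\,V^c(I).\tag{6}$$

It suffices to show that, for each of the $M/m$ windows $J$, the corresponding terms differ by at most $V^c(I)$.

- By (F2), the shares rise by at most $V^c(I)$ in total between the start of $I$ and the start of $J$. This gives the upper bound on $Z^c_J$.
- An arm that is not defeated between the start of $I$ and the turn of $J$ has $p^c_J(b)\ge p^c_I(b)$. The remaining arms have total share at most $V^c(I)$ at the start of $I$, again by (F2). This gives the lower bound.

Write $v=\mathbb E_DV^c(D)$, and note that $\sum_IV^c(I)\le V^c(D)$. Applying (6) twice, and using the independence of $Q_I$ and $\xi_I$, we get

$$\begin{aligned}
\mathbb E_DZ^c_m(D)&\le\mathbb E_D\sum_IQ_I+\frac Mm\,v\\
&=\frac1\rho\,\mathbb E_D\sum_I\xi_IQ_I+\frac Mm\,v\\
&\le\frac1\rho\,\mathbb E_D\sum_I\xi_IZ^c_m(I)+\frac{2M}{\rho m}\,v.
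\end{aligned}\tag{7}$$

When $\xi_I=1$, the new pool gives $a$ a token, so every $J\subseteq I$ is covered by (F1). We now distinguish two cases.

*Case $hm<|D|$.* Lemma 4 gives $\mathbb E_D\sum_I\xi_IZ^c_m(I)\le K'$. Since $M=hm$ and $\rho=\sqrt{\kappa hm/T}$, inequality (7) yields

$$\sqrt m\;\mathbb E_DZ^c_m(D)\le\sqrt{\frac T\kappa}\left(\frac{K'}{\sqrt h}+2\sqrt h\,v\right).$$

*Case $|D|\le hm$.* The only window in the partition is $I=D$. Apply Lemma 4 conditionally on $\xi_D=1$, and also use $Z^c_m(D)\le|D|/m$. This gives

$$\frac1\rho\,\mathbb E_D\big[\xi_DZ^c_m(D)\big]\le\min\{K',|D|/m\}\le\sqrt{K'|D|/m}.$$

Since $\rho=\sqrt{\kappa|D|/T}$, inequality (7) yields

$$\sqrt m\;\mathbb E_DZ^c_m(D)\le\sqrt{K'|D|}+2\sqrt{\frac T\kappa}\sqrt{\frac{|D|}m}\,v\le\sqrt{K'|D|}+2\sqrt{\frac T\kappa}\sqrt h\,v.$$

Both cases imply the stated bound. ∎

#### 8.1.9 Proof of Proposition 4

Use $S$ blocks of length $\tau=\lfloor T/S\rfloor\ge K$, and repeat the last matrix in any remaining rounds. In each block, independently choose a uniformly random arm $a$. Give it log-score $\epsilon=\sqrt{K/(2\tau)}\le1$, and give all other arms log-score zero. Then $a$ is the winner, and every other arm has

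$$r_t(j)=\tfrac12\tanh(\epsilon/2)\ge\epsilon/5.$$

Condition on the history before a block. Let $N_a$ count how many of the $2\tau$ arm choices in the block equal $a$. Let $\mathbb P_a$ be the law of the block when $a$ is the winner, and $\mathbb P_0$ its law when all duels are fair.

A duel between $a$ and another arm contributes Kullback-Leibler divergence $\log\cosh(\epsilon/2)\le\epsilon^2/8$, and other duels contribute zero. The chain rule and Pinsker's inequality give

$$\mathbb E_aN_a\le\mathbb E_0N_a+2\tau\sqrt{\epsilon^2\,\mathbb E_0N_a/16}.$$

Since $\sum_aN_a=2\tau$, averaging over $a$ and applying Jensen's inequality gives

$$\frac1K\sum_a\mathbb E_aN_a\le\frac{2\tau}K+\frac\tau2\le\frac{3\tau}2.$$

So at least $\tau/2$ choices miss the winner in expectation, and the expected regret of the block is at least $\tau\epsilon/20$. As $\tau\ge T/(2S)$, the total is at least $\sqrt{KST}/40$. Some fixed sequence of winners attains at least this average. ∎

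### 8.2 Details of Implementation

The procedure stores at most $L+1$ pools and $L$ probes, which takes $O(K\log T)$ memory. On average, a constant number of windows start and end in each round. Opening a pool or drawing a probe takes $O(K)$ operations, and processing a defeat takes $O(\log T)$. The amortized cost is therefore $O(K+\log T)$ operations per round.

If the horizon is unknown or is not a power of two, run the procedure successively with horizons $4,8,16,\dots$. Each run contains at most $S$ periods. The bounds of Theorem 3 sum geometrically, so only the universal constant changes.
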